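\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\DTM}{DTM}
\DeclareMathOperator{\TM}{TM}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Cotors}{Cotors}
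\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\im}{Im}

\title[The motivic path fibration]{The motivic path fibration and the
factorization of Kim's cutter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan-Cohen and Schlank factored the inclusion of the integral points of an
affine curve in its Chabauty--Kim locus through a chain of loci defined by
motivic dga's. We give a short proof of their theorem. The path ring with a
moving endpoint is a motive over the curve whose direct image is the unit
object. This identity, together with the existence of fixed vectors in
unipotent representations, replaces the cofibrant models, formality and Koszul
duality of the original proof. With two small changes the argument also covers
proper curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
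\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{setup}
Fix a number field $K$, a nonempty open $Z\subset\Spec\cO_K$, and a smooth
affine curve $f:X\to Z$ with geometrically connected fibers, obtained from a
smooth proper curve $\overline X$ by removing a divisor $D$ \'etale over $Z$.
Fix a base point $x\in X(Z)$ and a prime $p$ lying below $Z$. Put
\[
\cX=\prod_{\p|p}X(Z_\p),
\]
where $\p$ runs through the points of $Z$ above $p$, and $Z_\p$ is the spectrum
of the completed local ring, with fraction field $K_\p$.

Kim's method \cite{K1,K2} attaches to a point $y$ the torsor of unipotent
$p$-adic \'etale paths from $x$ to $y$. Comparing local torsors with global
ones cuts out a locus $\cX_{\rm Kim}\subset\cX$ containing $X(Z)$. Dan-Cohen
and Schlank \cite{DS} insert two stages between a point and its torsor: an
augmentation of the motivic dga $C$ of $X$, and the path ring
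${}_yB_x=\one\otimes_C\one$. At each stage one may ask whether the local data
come from $Z$. This leads to their main theorem.

\begin{thm}[Factorization, preliminary version]\label{prelim}
For an element of $\cX$, each of the following properties implies the next: it
lies in $X(Z)$; it is motivically global; it is pathwise motivically global; it
is so up to $p$-adic \'etale homotopy; it lies in $\cX_{\rm Kim}$. For $X$
mixed Tate, the same holds with motivic homotopy and the motivic Kim locus.
\end{thm}

The precise statement is \cite[Theorem 7.7]{DS}, which is theorem \ref{main}
below.

\subsection{Earlier proofs}
The inclusions are read off from a commutative diagram, and the work lies in
constructing that diagram. One must show that path rings, and more generally
abstract cotorsors, realize to nonempty torsors. One must also show that the
path ring of a point realizes to Kim's Tannakian torsor, Galois action
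included.

In \cite[\S5]{DS}, the first step is carried out by building a cofibrant model
and a formal model of the \'etale cochain algebra and computing a bar complex.
In \cite[\S6]{DS}, the second is carried out by Morita theory and
Positselski's Koszul duality for coderived categories of comodules, followed by
Tannakian reconstruction. Betts and Dan-Cohen \cite[\S1]{BD} report that the
second step has a gap. They explain that a corrigendum largely fills it, but
relies on a symmetric monoidal form of Koszul duality which does not appear to
have been constructed explicitly. (We know the corrigendum only through their
account.) The recent article \cite{D} still refers to \cite{DS} and the
corrigendum for this comparison. The other known route is Beilinson's theorem
\cite[Proposition 3.4]{DG}, which identifies the successive truncations of the
path module with relative homology groups of the powers of $X$; see \cite{Tu}
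for a recent treatment in the Betti setting.

\subsection{The path fibration}
Our proof does both steps at once, without computing any path ring. Letting the
endpoint $y$ move gives a single algebra $\cB$ in motives \emph{over $X$},
whose fiber at $y$ is ${}_yB_x$. In topology the space of paths issuing from
$x$ is contractible. The motivic counterpart is the identity
\[
f_*\cB=\one,
\]
a formal consequence of the projection formula. We combine it with the defining
property of prounipotent groups:
\begin{itemize}
\item[(U)] a nonzero representation of a prounipotent group, of any dimension,
has a nonzero fixed vector.
\end{itemize}
It follows that $\cB$ realizes to an ind-unipotent sheaf in degree zero with
$H^0=\Qp$ and $H^1=0$, and then that this sheaf is the regular representation.
The product, the coaction and the Galois action all live on this one ordinary
sheaf, so parallel transport respects them automatically.

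\subsection{}
Several ingredients are old. The definitions, and the diagram of segment
\ref{diagram}, are those of \cite{DS}. The moving endpoint occurs in
Wojtkowiak's cosimplicial path fibration \cite{Wo} and in Beilinson's argument
\cite[\S3]{DG}. Proposition \ref{contract} is the elementary half of Morita
theory. That the universal unipotent sheaf is obtained by killing $H^1$ is
familiar from Hadian \cite{Ha}; see also Betts \cite[\S6.2]{Be}. Our
contribution is to derive the whole theorem from $f_*\cB=\one$ and (U).

We assume standard facts about motives, \'etale realization and mixed Tate
motives, stated in segments \ref{motives}, \ref{real} and \ref{tate}. None of
them concerns the fundamental group of $X$. Unlike \cite{DS}, we use motives
over $X$; in exchange, we need the realization only as a triangulated functor.
No result of \cite{DS} is used.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivic dga's and path rings}
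%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Motives}\label{motives}
For $S$ noetherian of finite dimension, let $\DA(S)$ be the $\infty$-category
of \'etale motives over $S$ with rational coefficients \cite{Ay,CD2}. It is
stable, presentably symmetric monoidal, and compactly generated by the Tate
twists of the motives $M(Y)$ of smooth $S$-schemes of finite type. Pullback
functors $g^*$ are symmetric monoidal and preserve colimits and compact
objects. Hence their right adjoints $g_*$ preserve colimits.

For $g:Y\to S$ smooth, $M(Y)$ commutes with base change and
$g_*g^*N=\uHom(M(Y),N)$. If $g$ is also proper, $M(Y)$ is dualizable. By the
Gysin triangle
\[
M(X)\to M(\overline X)\to M(D)(1)[2],
\]
the motive of our curve $X$ is dualizable.

\subsection{Realization}\label{real}
The $p$-adic realization (\cite[\S7.2, Theorem 7.2.24]{CD1},
\cite[\S9]{Ay}) consists of symmetric monoidal triangulated functors from
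compact motives over $S$ to $D^b_c(S,\Qp)$. They commute with pullbacks, with
Tate twists, and with direct images along separated morphisms of finite type.
We use them for $S=Z[1/p]$, for fields of characteristic zero, and for curves
over such fields.

By the K\"unneth formula, the cohomology sheaves of the realization form a
symmetric monoidal functor to graded constructible sheaves. Passing to
ind-objects, we obtain a symmetric monoidal functor $\cH^*$ from all of
$\DA(S)$ to graded ind-constructible sheaves. It commutes with filtered
colimits and with pullbacks.

Let $F$ be $K$ or $K_\p$, with absolute Galois group $G_F$, and fix embeddings
$\overline K\subset\overline K_\p$. For $M\in\DA(F)$, write $H^*_\et(M)$ for
the stalk of $\cH^*(M)$ at $\overline F$. It is a union of finite-dimensional
continuous representations of $G_F$. For a motive over $Z$ or $Z_\p$, the same
symbol refers to its generic fiber.

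\subsection{Path rings}
A \emph{motivic dga} over $S$ is an object of $\CAlg\DA(S)$. As in
\cite{Iw,BD}, we take this as the definition; the strict models of \cite{DS}
are identified with it there by rectification \cite{Hi}.

Let $C=f_*\one_X$, the algebra dual to $M(X)$, and let $C_S$ be its pullback to
a $Z$-scheme $S$. As $M(X)$ is dualizable, $C_S$ is also the algebra attached
to $X_S\to S$. Let $\Aug(S)$ be the set of homotopy classes of augmentations
$C_S\to\one$. The counit of adjunction
\[
\delta:C_X=f^*f_*\one_X\to\one_X
\]
is an augmentation over $X$. The augmentation attached to a point $y\in X(S)$
is $y^*\delta$, and we denote it again by $y$.

For augmentations $\xi,\eta$ over $S$, the \emph{path ring} is the pushout
\[
{}_\eta B_\xi=\one\otimes_{\eta,\,C_S,\,\xi}\one .
\]
Put $B_x={}_xB_x$. It is a Hopf algebra in $\Ho\DA(S)$, as we recall next. A
\emph{pseudo-cotorsor} is a commutative monoid $P$ in $\Ho\DA(S)$ with a
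multiplicative coaction $\rho:P\to P\otimes B_x$ such that
\[
P\otimes P\to P\otimes B_x,\qquad a\otimes b\mapsto(a\otimes1)\rho(b)
\]
is an isomorphism. Over $Z$, $Z_\p$ or $F$, it is a \emph{cotorsor} if moreover
$H^0_\et(P)\neq0$. We write $\Cotors(S)$ for the isomorphism classes of
cotorsors.

Finally, let $\langle C_S\rangle\subset\DA(S)$ be the thick subcategory
generated by the $C_S^{\otimes n}$, $n\ge0$. Its objects are dualizable and
compact.

\begin{lem}\label{formal}
(a) $B_x$ is a Hopf algebra and ${}_\xi B_x$ is a pseudo-cotorsor. Path rings,
with these structures, commute with base change.

(b) The motive ${}_\eta B_\xi$ is a filtered colimit of objects of
$\langle C_S\rangle$.
\end{lem}

\begin{proof}
(a) For a motivic dga $R$, the space $\Map({}_\eta B_\xi,R)$ is the space of
paths from $\xi$ to $\eta$ in $\Map(C_S,R)$. So in $\Ho\CAlg\DA(S)$, where
$\otimes$ is the coproduct, $B_x$ corepresents the group
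$\pi_1(\Map(C_S,R),x)$, and ${}_\xi B_x$ corepresents the set of homotopy
classes of paths from $x$ to $\xi$. Two such classes differ by a unique loop.
Yoneda's lemma gives the structure maps and their properties, which persist in
$\Ho\DA(S)$. A pullback functor preserves pushouts, and acts on mapping spaces
compatibly with concatenation of paths.

(b) The relative tensor product is the colimit of a simplicial object with
terms $C_S^{\otimes n}$ \cite[\S4.4.2]{Lu}. It therefore lies in the localizing
subcategory generated by these compact objects, which is
$\Ind\langle C_S\rangle$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connectedness and concentration}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
In this section and the next we work over $F=K$ or $K_\p$, and write
$f:X\to\Spec F$ and $C$ for the base changes. A lisse $\Qp$-sheaf on
$X_{\overline F}$ is \emph{unipotent} if it is an iterated extension of
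constant sheaves. Each $y\in X(F)$ gives a fiber functor $\omega_y$ on these
sheaves. Kim's fundamental group and path torsors are
\[
\pi=\Aut^\otimes(\omega_x),\qquad {}_y\pi_x=\Isom^\otimes(\omega_x,\omega_y).
\]
The group $\pi$ is prounipotent.

Let $\xi$ be an augmentation over $F$. Pull it back to $X$ and form
\[
\cB_\xi={}_\delta B_\xi\in\CAlg\DA(X).
\]
By base change, $y^*\cB_\xi={}_yB_\xi$ for every $y\in X(F)$.

\begin{prop}[Contractibility]\label{contract}
$f_*\cB_\xi\simeq\one$.
\end{prop}

\begin{proof}
For a $C$-module $N$, put $\Phi(N)=\one_X\otimes_{\delta,\,f^*C}f^*N$. The
natural map $f^*N\to\Phi(N)$ is adjoint to a map
\[
u_N:N\to f_*\Phi(N).
\]
For a free module $N=C\otimes M$ we have $\Phi(N)=f^*M$, and $u_N$ is the
canonical map
\[
\uHom(M(X),\one)\otimes M\to\uHom(M(X),M).
\]
This is an equivalence because $M(X)$ is dualizable. The source and target of
$u_N$ preserve colimits in $N$, and every module is a colimit of free modules.
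So $u_N$ is always an equivalence. Now take $N=\one$, with $C$ acting through
$\xi$.
\end{proof}

\begin{thm}[Connectedness and concentration]\label{conc}
The sheaves $\cH^i(\cB_\xi)$ are ind-unipotent on $X_{\overline F}$. Their
stalks $V^i=H^i_\et({}_xB_\xi)$ at $x$ satisfy
\[
V^i=0\ \ (i\neq0),\qquad H^0(\pi,V^0)=\Qp,\qquad H^1(\pi,V^0)=0.
\]
In particular ${}_\xi B_x$, which is isomorphic to ${}_xB_\xi$ as an algebra,
is a cotorsor with \'etale cohomology only in degree zero.
\end{thm}

\begin{proof}
The sheaves $\cH^i(C_X^{\otimes n})$ are constant on $X_{\overline F}$, and
unipotent sheaves are stable under kernels, cokernels and extensions. So for
$E\in\langle C_X\rangle$, each $\cH^i(E)$ is unipotent on $X_{\overline F}$.
Let $V^i(E)$ be the corresponding representation of $\pi$.

For a unipotent sheaf $L$, we have $H^j(X_{\overline F},L)=H^j(\pi,L_x)$ for
$j=0,1$; when $j=1$, both sides classify extensions of $\Qp$ by $L$. For
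$j\ge2$ the left side vanishes, since $X$ is an affine curve. Realization
commutes with $f_*$, so the hypercohomology spectral sequence reduces to
natural exact sequences
\[
0\to H^1(\pi,V^{i-1}(E))\to H^i_\et(f_*E)\to H^0(\pi,V^i(E))\to0 .
\]

All three terms commute with filtered colimits. By lemma \ref{formal}(b), the
sheaves $\cH^i(\cB_\xi)$ are therefore ind-unipotent, and the sequences hold
for $E=\cB_\xi$. By proposition \ref{contract}, the middle term is then $\Qp$
for $i=0$ and zero otherwise. For $i\neq0$ we get $H^0(\pi,V^i)=0$, so $V^i=0$
by (U). The sequences for $i=0$ and $i=1$ now give the other two assertions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the unipotent \'etale fundamental group}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
By theorem \ref{conc} and the K\"unneth formula,
\[
U=\Spec H^0_\et(B_x)
\]
is an affine group scheme over $\Qp$. For $y\in X(F)$,
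\[
T_y=\Spec H^0_\et({}_yB_x)
\]
is a right $U$-torsor. The group $G_F$ acts compatibly on both. Let $e$ be the
identity element of $U=T_x$.

\begin{thm}[Comparison]\label{comp}
There are $G_F$-equivariant isomorphisms $\varphi:\pi\to U$ of groups and
$\varphi_y:{}_y\pi_x\to T_y$ of torsors. They are compatible with the
extensions $K\subset K_\p$.
\end{thm}

\begin{proof}
Let $\cA=\cH^0(\cB_x)$. By lemma \ref{formal}(a) over the base $X$, this is a
sheaf of algebras on $X$ with a coaction $\cA\to\cA\otimes f^*\cO(U)$, and its
stalk at $y$ is $\cO(T_y)$. It is ind-unipotent on $X_{\overline F}$.

Let $R$ be a $\Qp$-algebra. A path $\gamma\in{}_y\pi_x(R)$ gives an isomorphism
$\gamma_\cA:\cO(U)\otimes R\to\cO(T_y)\otimes R$. As $\gamma$ is natural and
monoidal, and is the identity on constant sheaves, $\gamma_\cA$ respects
products and coactions. So $\gamma_*=\Spec(\gamma_\cA^{-1})$ is a
$U$-equivariant map $U_R\to(T_y)_R$. Define
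\[
\varphi_y(\gamma)=\gamma_*(e),\qquad \varphi=\varphi_x .
\]
For $g\in\pi(R)$ we have
\[
\varphi_y(\gamma g)=\gamma_*(e\cdot\varphi(g))=\varphi_y(\gamma)\,\varphi(g).
\]
Thus $\varphi$ is a homomorphism and $\varphi_y$ is equivariant. Since $\cA$ is
defined over $F$, we have $(\sigma\gamma)_\cA=\sigma\gamma_\cA\sigma^{-1}$ for
$\sigma\in G_F$. As $\sigma$ fixes $e$, the map $\varphi_y$ commutes with
$G_F$. The construction is compatible with $K\subset K_\p$ because $\cA$
commutes with base change.

A morphism of torsors is an isomorphism, so it remains to prove that
\[
\varphi^*:\cO(U)\to\cO(\pi)
\]
is bijective. This is a map of representations of $\pi$, acting by monodromy on
the source and by left translation on the target. By theorem \ref{conc}, the
invariants of the source are the constants, so $\varphi^*$ is bijective on
invariants. Its kernel therefore has no invariants, and vanishes by (U). Its
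cokernel $Q$ then fits into an exact sequence
\[
0\to\Qp\xrightarrow{\ \sim\ }\Qp\to Q^\pi\to H^1(\pi,\cO(U)).
\]
The last term is zero by theorem \ref{conc}. So $Q^\pi=0$, and $Q=0$ by (U).
\end{proof}

From now on we identify $U$ with $\pi$. In particular $U$ is prounipotent, and
$\pi$ is the same group for $K$ and for each $K_\p$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cotorsors and the factorization theorem}
%%%%%%%%%%%%%%%%%%%%%%%%

We return to the curve over $Z$. A cotorsor need not be a path ring, so its
realization requires one more application of (U).

\begin{lem}\label{graded}
Let $R=\bigoplus_{i\in\mathbb Z}R^i$ be a nonzero graded-commutative
$\Qp$-algebra. Let $\rho:R\to R\otimes\cO(\pi)$ be a multiplicative coaction
preserving degrees, such that $a\otimes b\mapsto(a\otimes1)\rho(b)$ is an
isomorphism $R\otimes R\to R\otimes\cO(\pi)$. Then $R=R^0$, and $\Spec R$ is a
$\pi$-torsor.
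\end{lem}

\begin{proof}
If $r$ is invariant, then $1\otimes r$ and $r\otimes1$ have the same image.
Hence they are equal, and $r$ is a scalar. So for $i\ne0$ the representation
$R^i$ has no invariants, and vanishes by (U). Thus $\Spec R$ is a nonempty
pseudo-torsor over a field, that is, a torsor.\footnote{Unipotence is needed:
$\Qp[t,t^{-1}]$ with $t$ in degree $2$ satisfies the hypotheses for the group
$\mathbb G_m$. For the same reason \cite[Lemma 7.4]{DS}, which is stated for an
arbitrary cogroup, needs an additional hypothesis.}
\end{proof}

Let $G_T$ be the profinite fundamental group of $Z[1/p]$, a quotient of $G_K$.

\begin{prop}\label{cotors}
Let $P$ be a cotorsor over $Z$ or $Z_\p$. Then $H^i_\et(P)=0$ for $i\neq0$, and
\[
f_{3,\et}(P):=\Spec H^0_\et(P)
\]
is a Galois-equivariant $\pi$-torsor. If $P$ is defined over $Z$, the Galois
action factors through $G_T$. This applies in particular to $P=B_x$.
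\end{prop}

\begin{proof}
The first assertion is lemma \ref{graded} for $R=H^*_\et(P)$.

For the second, let $v$ be a closed point of $Z[1/p]$, and choose a place of
$\overline K$ above it, with inertia group $I$. Let $H^*_v$ be the stalk of
$\cH^*$ at the resulting geometric point over $v$. Specialization is a monoidal
natural transformation $s:H^*_v\to H^*_\et$ whose image is fixed by $I$. Like
any monoidal transformation, $s$ is invertible on dualizable objects. By lemma
\ref{formal}(b) it is invertible on $B_x$, so $H^*_v(B_x)=\cO(\pi)$.

Now $s_P$ is a unital map to a nonzero ring, so $H^*_v(P)\neq0$ and lemma
\ref{graded} applies to it as well. Then $\Spec s_P$ is a morphism of torsors,
hence an isomorphism. So $I$ acts trivially on $H^0_\et(P)$.
\end{proof}

\subsection{The diagram}\label{diagram}
We regard the continuous cohomology set $H^1(G,\pi)$ as the set of classes of
$G$-equivariant $\pi$-torsors. Let $\pi^{[n]}$ be the $n$th quotient of $\pi$
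along the descending central series. Allowing torsors over varying
$\Qp$-algebras turns $H^1(G_T,\pi^{[n]})$ and $H^1(G_{K_\p},\pi^{[n]})$ into
the cohomology varieties of Kim \cite{K1,K2}. For a map to such a variety,
$\overline{\im}$ denotes the scheme-theoretic image, that is, the smallest
closed subscheme through which the map factors.

Put $f_1(y)=y^*\delta$ and $f_2(\xi)={}_\xi B_x$. By lemma \ref{formal} and
theorem \ref{conc}, $f_2$ takes values in cotorsors. We obtain a diagram
\[
\xymatrix@C=9ex@R=4ex{
X(Z)\ar@{^(->}[r]\ar[d]_{f_1} & \cX\ar[d]\\
\Aug(Z)\ar[r]^-{l_1}\ar[d]_{f_2} & \prod_\p\Aug(Z_\p)\ar[d]\\
\Cotors(Z)\ar[r]^-{l_2}\ar[d]_{f_{3,\et}} & \prod_\p\Cotors(Z_\p)\ar[d]\\
H^1(G_T,\pi)\ar[r]^-{l_{3,\et}}\ar[d] & \prod_\p H^1(G_{K_\p},\pi)\ar[d]\\
H^1(G_T,\pi^{[n]})\ar[r]^-{l^{[n]}_\et} & \prod_\p H^1(G_{K_\p},\pi^{[n]}).
}
\]
The horizontal maps are base change and restriction. The right column consists
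of the local versions of the maps on the left.

Let $\mu_1$ and $\mu_2$ be the maps from $\cX$ down to the second and third
rows. Let $\mu_3$ be Kim's map $(y_\p)\mapsto({}_{y_\p}\pi_x)$ to the fourth
row, and let $\mu^{[n]}$ be its projection to the fifth. The four loci of
theorem \ref{prelim} are, in order,
\begin{align*}
\cX_{\rm mg}&=\mu_1^{-1}(\im l_1), &
\cX_{\rm pmg}&=\mu_2^{-1}(\im l_2),\\
\cX_\et&=\mu_3^{-1}(\im l_{3,\et}), &
\cX_{\rm Kim}&=\bigcap_n(\mu^{[n]})^{-1}\big(\overline{\im}\ l^{[n]}_\et\big).
\end{align*}

\subsection{Mixed Tate case}\label{tate}
Let $\DTM\subset\DA(Z)$ be the thick subcategory generated by the $\Q(n)$.
Objects of $\Ind\DTM\subset\DA(Z)$ are called \emph{cellular}. By Borel's
computation of $K$-groups, $Z$ satisfies Beilinson--Soul\'e vanishing. Levine's
theorem (\cite{Le}; see also \cite[\S3.2]{RS}) then gives $\DTM$ a bounded
t-structure for which $\otimes$ is t-exact. Its heart $\TM$ is a neutral
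Tannakian category, consisting of the iterated extensions of the $\Q(n)$. We
write $\pi_1^{\TM}(Z)$ for its Tannakian group.

As in segment \ref{real}, cohomology extends to a symmetric monoidal functor
$H^*_t$ from cellular motives to graded objects of $\Ind\TM$. Since $\Q(n)$
realizes in degree zero, the realization is t-exact. Thus $H^0_\et$ restricts
to a fiber functor $\omega_p$ on $\TM$, and
\[
H^*_\et=\omega_p\circ H^*_t\quad\text{on cellular motives.}\tag{$*$}
\]
An object of $\Ind\TM$ is the union of its subobjects in $\TM$, so it vanishes
if and only if its image under $\omega_p$ does.

Suppose now that $X$ is \emph{mixed Tate}, meaning that $C\in\DTM$. All path
rings over $Z$ are then cellular, by lemma \ref{formal}(b). By ($*$) and
proposition \ref{cotors}, a cellular cotorsor $P$ has $H^i_t(P)\neq0$ exactly
for $i=0$. Hence $\pi^\un=\Spec H^0_t(B_x)$ is an affine group scheme in $\TM$,
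and
\[
f_3(P)=\Spec H^0_t(P)
\]
is a torsor under it. So $f_3(P)$ defines a class in
$H^1(\pi_1^{\TM}(Z),\pi^\un)$, the set which classifies such torsors.

By ($*$) we have $\omega_p(\pi^\un)=\pi$. Objects of $\TM$ are dualizable, so
as in proposition \ref{cotors} the Galois action on $\omega_p$ factors through
$G_T$. Applying $\omega_p$ to torsors therefore gives a map, and morphisms of
functors on $\Qp$-algebras,
\begin{align*}
r&:H^1(\pi_1^{\TM}(Z),\pi^\un)\to H^1(G_T,\pi),\\
r^{[n]}&:H^1(\pi_1^{\TM}(Z),\pi^{\un,[n]})_{\Qp}\to H^1(G_T,\pi^{[n]}).
\end{align*}
These commute with projection to level $n$, and ($*$) says that
$r\circ f_3=f_{3,\et}$ on cellular cotorsors.

The motivic localization maps are $l_3=l_{3,\et}\circ r$ and
$l^{[n]}=l^{[n]}_\et\circ r^{[n]}$. The locus of points which are pathwise
motivically global up to motivic homotopy, and the motivic Kim locus, are
\[
\cX_{\rm mot}=\mu_3^{-1}(\im l_3),\qquad
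\cX_{\rm Kim,mot}=\bigcap_n(\mu^{[n]})^{-1}\big(\overline{\im}\ l^{[n]}\big).
\]
In the mixed Tate case, \cite{DS} forms the pathwise motivically global locus
from cellular cotorsors over $Z$ only. We denote this subset of
$\cX_{\rm pmg}$ by $\cX^{\rm cell}_{\rm pmg}$.

\begin{thm}[Factorization of Kim's cutter]\label{main}
In the situation of segment \ref{setup},
\[
X(Z)\subset\cX_{\rm mg}\subset\cX_{\rm pmg}\subset\cX_\et\subset\cX_{\rm Kim}.
\]
If $X$ is mixed Tate, there are also inclusions
\[
\begin{array}{rccc}
X(Z)\subset\cX_{\rm mg}\subset\cX^{\rm cell}_{\rm pmg}\subset
 &\cX_{\rm mot}&\subset&\cX_{\rm Kim,mot}\\
 &\cap&&\cap\\
 &\cX_\et&\subset&\cX_{\rm Kim}.
\end{array}
\]
\end{thm}

\begin{proof}
The squares of diagram \ref{diagram} commute, because augmentations, path
rings, realizations and the isomorphism $\varphi$ all commute with base change.
By theorem \ref{comp}, the composite of the first three arrows on the right is
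$\mu_3$. So if the image of $y\in\cX$ in some row comes from the left, the same
is true in the next row. A point in the image of $l^{[n]}_\et$ lies in its
scheme-theoretic image. This proves the first chain.

If $X$ is mixed Tate, then $f_2$ takes values in cellular cotorsors, on which
$l_3\circ f_3=l_{3,\et}\circ f_{3,\et}$. So the diagram still commutes when the
three lowest sets on the left are replaced by the cellular cotorsors and the
two motivic cohomology sets. The same argument gives the upper chain. Finally,
$l_3$ factors through $l_{3,\et}$ and $l^{[n]}$ factors through $l^{[n]}_\et$.
Hence $\im l_3\subset\im l_{3,\et}$, and
$\overline{\im}\ l^{[n]}\subset\overline{\im}\ l^{[n]}_\et$ as closed
subschemes. This gives the vertical inclusions.
\end{proof}

\subsection{Proper curves}
Dan-Cohen and Schlank expected that the affineness hypothesis could be removed
\cite[Theorem 0.2.1]{DS}. Theorem \ref{main} does hold for $D=\emptyset$.
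Path rings may then have cohomology in positive degrees. This is harmless,
since $\cH^0$ and $H^0_t$ are symmetric monoidal on objects without negative
cohomology, and that is all for which concentration was used. So it suffices to
prove theorem \ref{conc} and lemma \ref{graded} with vanishing in negative
degrees only.

For theorem \ref{conc}, write $\cB_\xi$ as the colimit of the skeleta $E_n$ of
the simplicial object in lemma \ref{formal}(b). Let $\overline C$ be the
cofiber of $\one\to C$. The degeneracies insert units, so
$E_n/E_{n-1}=f^*(\overline C[1])^{\otimes n}$. This has no negative cohomology,
because $X_{\overline F}$ is connected. Hence $V^i(E_n)=0$ for $i<0$, and the
hypercohomology spectral sequence gives
\[
H^0(\pi,V^0(E_n))=H^0_\et(f_*E_n),\qquad
H^1(\pi,V^0(E_n))\hookrightarrow H^1_\et(f_*E_n).
\]
Passing to the colimit and applying proposition \ref{contract}, we find
$V^i=0$ for $i<0$, $H^0(\pi,V^0)=\Qp$ and $H^1(\pi,V^0)=0$.

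In lemma \ref{graded}, $\cO(\pi)$ is replaced by the graded Hopf algebra
$H=H^*_\et(B_x)$, which has $H^{<0}=0$ and $H^0=\cO(\pi)$. Suppose
$R^{<0}\neq0$. Then some finite-dimensional graded subcomodule $W\subset R$ has
its lowest nonzero piece $W^m$ in a degree $m<0$. For reasons of degree,
$\rho(W^m)\subset W^m\otimes H^0$. By (U) there is a nonzero $w\in W^m$ with
$\rho(w)=w\otimes1$. As before $w$ is a scalar, contradicting $m<0$. So
$R^{<0}=0$, and the degree zero part of $R\otimes R\cong R\otimes H$ shows that
$\Spec R^0$ is a $\pi$-torsor. The rest of the proof is unchanged.

\end{document}
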